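# A short proof of the max-test theorem for demonstration experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbens, Masoero, Rakhlin, Richardson and Vijaykumar proved that sequential $t$-tests on many adaptively sampled arms control type-I error. Their proof rests on a moderate-deviation bound obtained from Sakhanenko's strong approximation. We give a short, self-contained proof that needs no strong approximation. We embed the random walk in a Brownian motion and read each boundary crossing at the embedding time itself. The same proof covers an infinite horizon and weakens the growth condition from $T\gg k\log^4(kT)$ to $T\gg k\log^3(2k)$, which is optimal for the linear boundary.

## 1. The theorem

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put

$$\bar\Phi=1-\Phi,\qquad h(y)=y^2+2\log\Phi(y),\qquad \Psi(r)=\bar\Phi(r)+\varphi(r)\Big(r+\frac{\varphi(r)}{\Phi(r)}\Big).$$

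We treat two boundaries $b_r(u)$, $u\ge1$, each with a nominal crossing probability $F(r)$.

| Boundary | $b_r(u)$ | $F(r)$ | Range of $r$ |
|---|---|---|---|
| linear | $r\sqrt u$ | $2\bar\Phi(r)$ | $r>0$ |
| logarithmic | $h^{-1}(h(r)+\log u)$ | $\Psi(r)$ | $r\in\mathbb R$ |

Fix $\nu\ge1$. Call a random variable $Y$ *standard sub-Gaussian* if

$$\mathbb EY=0,\qquad \mathbb EY^2=1,\qquad \mathbb Ee^{\lambda Y}\le e^{\nu^2\lambda^2/2}\quad(\lambda\in\mathbb R).$$

The letters $c,C$ denote positive constants that depend only on $\nu$ and may change from line to line.

**The experiment.** There are $k$ arms and a budget of $T$ rounds. The outcome vectors $X(1),X(2),\dots\in\mathbb R^k$ are i.i.d., and each $(X_g(1)-\mu_g)/\sigma_g$ is standard sub-Gaussian. In each round the experimenter chooses an arm using the past data and observes that coordinate.

If $X_{g,1},\dots,X_{g,n}$ are the first $n$ observations of arm $g$, with average $\bar X_{g,n}$, its $t$-statistic is

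$$\hat Z_g(n)=\frac{\sum_{i\le n}X_{g,i}}{\big(\sum_{i\le n}(X_{g,i}-\bar X_{g,n})^2\big)^{1/2}}.$$

A $t$-statistic with zero denominator is set to $+\infty$, the least favourable convention.

**The tests.** Fix $\alpha\in(0,1)$. Take $\zeta\ge1$, put $m=\zeta T/k$, and let $r$ solve $kF(r)=\alpha$. The test rejects if, at some round, some arm $g$ has been drawn $n\ge m$ times and $\hat Z_g(n)>b_r(n/m)$. These are the tests $A_{\rm lin}$ and $A_{\rm log}$ of [1].

**Theorem A.** *For either boundary the critical value $r$ exists and is unique. It is positive, except for the logarithmic boundary when $k=1$ and $\alpha\ge\frac12+\frac1\pi$. Moreover:*

*(i) Along any sequence of experiments with $\max_g\mu_g\le0$ and $T/(k\log^3(2k))\to\infty$, both tests satisfy*
$$\limsup\ \mathbb P(\text{reject})\le\alpha.$$
*This holds for every sampling rule, even if sampling continues forever after round $T$.*

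*(ii) Let $c_\alpha=\Phi^{-1}(1-\alpha)$. For $k\ge2$ and $m\le q\le T$, the logarithmic boundary satisfies*
$$b_r(q/m)\le\max(c_\alpha,0)+4\sqrt{\log k}.$$

The substance of Theorem A is the following bound for a single arm.

**Theorem B.** *Let $Y_1,Y_2,\dots$ be i.i.d. and standard sub-Gaussian, and put*

$$S_n=\sum_{i\le n}Y_i,\qquad \hat\sigma_n^2=\frac1n\sum_{i\le n}Y_i^2-\Big(\frac{S_n}n\Big)^2,\qquad Z_n=\frac{S_n}{\hat\sigma_n\sqrt n}.$$

*For either boundary, every $r$ in its range and every real $m\ge1$,*

$$\mathbb P\big(\exists\, n\ge m:\ Z_n>b_r(n/m)\big)\le e^{C(\varepsilon+\varepsilon^2)}F(r),\qquad\text{where }\ \varepsilon=\frac{(1+r^2+\log m)^{3/2}}{\sqrt m}.$$

Theorem A contains Theorem 3 of [1], the max-test theorem for which that paper develops its moderate-deviations principle. Theorem B contains the two moderate-deviation propositions behind it (see Section 6). The results of [1] on the pooled statistic and on regret are logically independent of this theorem and are not treated here.

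Our wording corrects two edge cases in the statement in [1].

- That statement asserts $r>0$ in all cases. This fails in the exceptional case above, where we prove (i) with the nonpositive root.
- It writes the bound in (ii) as $c_\alpha+C'\sqrt{\log k}$. This requires $k\ge2$, as the appendix of [1] assumes, because for $k=1$ the inequality $\Psi>\bar\Phi$ gives $r>c_\alpha$. For $k\ge2$ we obtain it with $C'=4$ if $\alpha\le\frac12$, and with $C'=4+|c_\alpha|/\sqrt{\log2}$ otherwise. Dependence on $\alpha$ is unavoidable as $\alpha\to1$, since then $c_\alpha\to-\infty$.

## 2. Previous work and what is new

Robbins and Siegmund [2] computed the Brownian crossing probabilities $F(r)$ and proved the corresponding limit theorem for sample sums with $r$ fixed. Versions with estimated variance are due to Waudby-Smith et al. [3] and Bibaut, Kallus and Lindon [4]. Mathis and Waudby-Smith [5] treat bounded horizons. These results have an additive error $o(1)$, which does not survive a union bound over many arms.

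Relative-error bounds are known for the self-normalized sum at a single time [6, 7]. They are also known for the maximum of partial sums over a finite horizon with a common normalizer, where the sharp result is due to Liu, Shao, Shi and Xu [8]. Those results concern different events from the one in Theorem B.

The only proof of the max-test theorem that I know is the original one in [1]. It has four stages:

1. approximate the $t$-statistic additively by a standardized sum;
2. couple that sum to Brownian motion by Sakhanenko's theorem [9], a deep result of Komlós–Major–Tusnády type;
3. glue the two approximations with the Dudley–Strassen theorem;
4. convert the additive error into a relative one by non-uniform anti-concentration.

For the logarithmic boundary, the last stage needs a truncation, a Lipschitz analysis of $y\mapsto h^{-1}(h(y)-v)$, and estimates of $\Psi$ and $\Psi'$.

**The simplification.** Write $S_n=W_{\tau_n}$ by Skorokhod's embedding. This embedding looks too crude for the problem, because $W_{\tau_n}-W_n$ is typically of order $n^{1/4}$. But that difference never has to be estimated. If the walk crosses the boundary at time $n$, then $W$ crosses almost the same boundary at time $\tau_n$, and the Brownian bound already covers all real times.

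So we only need $\tau_n/n$ and $\hat\sigma_n^2$ to be near $1$, and one Chernoff bound gives both. Sakhanenko's theorem and the gluing step disappear. The anti-concentration analysis for the logarithmic boundary is replaced by the inequality $1\wedge e^\gamma M\le e^\gamma(1\wedge M)$ for $\gamma\ge0$.

**The gains.** The relative error tends to zero for $r=o(m^{1/6})$, whereas the bound in [1] needs $r=o(m^{1/8})$. The horizon is infinite, which [1] asserts in a remark but proves only for $n\le T$.

**Credit for the ingredients.** The three lemmas below are classical in substance, and we prove each of them.

- Lemma 1 is the martingale argument of Robbins and Siegmund [2]; see also [10].
- The embedding is Skorokhod's [11]. Its use in boundary problems goes back to him and to Strassen [12]. Tail bounds for embedding times appear in Sawyer [13].
- Lemma 3 is a standard truncation estimate of the kind surveyed by Nagaev [14].

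The proofs of Theorems A and B assume only the strong Markov property, optional stopping, and the maximal inequalities of Doob and Ville.

## 3. Three lemmas

We first record some calculus. Completing the square gives

$$\frac1{\sqrt{2\pi}}\int_0^\infty e^{\lambda y-\lambda^2t/2}\,d\lambda=\exp\Big\{\frac{h(y/\sqrt t)-\log t}2\Big\}.\tag{1}$$

Taking $t=1$ shows that $h$ is an increasing bijection of $\mathbb R$. Next,

$$\varphi(y)\le(1+y)\bar\Phi(y)\quad(y\ge0),\qquad\qquad 0<h'(y)\le2(1+|y|)\quad(y\in\mathbb R).\tag{2}$$

The first inequality holds because $\bar\Phi(y)-\varphi(y)/(1+y)$ has derivative $-y\varphi(y)/(1+y)^2$ and tends to $0$. For the second, write $h'=2y+2\varphi/\Phi$. Use $\varphi/\Phi\le1$ if $y\ge0$, and the first inequality at $-y$ if $y<0$.

Finally, the logarithmic boundary $b=b_r(u)$ satisfies $b\ge r$, so

$$b^2=r^2+\log u+2\log\frac{\Phi(r)}{\Phi(b)}\le r^2+\log u.\tag{3}$$

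**Lemma 1 (Brownian crossings).** *Let $B$ be a standard Brownian motion.*

*(a) For $r>0$,* $\ \mathbb P(\exists\, t\ge1:\ B_t\ge rt)\le2\bar\Phi(r)$.

*(b) For $r\in\mathbb R$ and $\gamma\ge0$,* $\ \mathbb P\big(\exists\, t\ge1:\ h(B_t/\sqrt t)\ge h(r)+\log t-2\gamma\big)\le e^\gamma\Psi(r)$.

*Proof.* Suppose that, conditionally on $B_1$, the process $(M_t)_{t\ge1}$ is a continuous nonnegative martingale with a finite starting value. Ville's inequality, applied conditionally, gives

$$\mathbb P\Big(\sup_{t\ge1}M_t\ge e^{-\gamma}\Big)\le\mathbb E[1\wedge e^\gamma M_1]\le e^\gamma\,\mathbb E[1\wedge M_1].$$

For (a), take $\gamma=0$ and $M_t=e^{2r(B_t-rt)}$. Then

$$\mathbb E[1\wedge M_1]=\bar\Phi(r)+\int_{-\infty}^r\varphi(y-2r)\,dy=2\bar\Phi(r).$$

For (b), take $M_t=\exp\{\frac12(h(B_t/\sqrt t)-\log t-h(r))\}$. By (1) this is a mixture of exponential martingales, so by Tonelli's theorem it is a martingale given $B_1$. Since $\int_{-\infty}^r\Phi=r\Phi(r)+\varphi(r)$,

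$$\mathbb E\big[1\wedge e^{(h(B_1)-h(r))/2}\big]=\bar\Phi(r)+\frac{\varphi(r)}{\Phi(r)}\int_{-\infty}^r\Phi(y)\,dy=\Psi(r).\tag{4}$$

This proves (b). ∎

**Lemma 2 (embedding).** *The walk in Theorem B can be realized as $S_n=W_{\tau_n}$, where $W$ is a standard Brownian motion, the times $0=\tau_0\le\tau_1\le\cdots$ have i.i.d. increments, and*

$$\mathbb E\tau_1=1,\qquad \mathbb P(\tau_1>u)\le Ce^{-c\sqrt u}\quad(u\ge0).$$

*Proof.* Let $P$ be the law of $Y_1$. Independently of $W$, draw $(U,V)$ from the law

$$\frac{(v-u)\,P(du)\,P(dv)}{\mathbb EY_1^+}\qquad\text{on }\{u\le0<v\}.$$

This has total mass one because $\mathbb EY_1^+=\mathbb EY_1^-$. Let $\tau_1$ be the first time $t\geq 0$ at which $W_t\in\{U,V\}$.

Given $(U,V)=(u,v)$, the motion stops at $v$ with probability $-u/(v-u)$ and at $u$ with probability $v/(v-u)$. Integrating shows that $W_{\tau_1}$ has law $P$. Optional stopping given $(U,V)$ yields $\mathbb E\tau_1=\mathbb EW_{\tau_1}^2=1$. Repeating with fresh pairs and using the strong Markov property gives $\tau_2,\tau_3,\dots$.

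It remains to bound the tail. The martingale $W_{t\wedge\tau_1}$ is bounded in $L^2$, so it is closed by $W_{\tau_1}$. For an integer $j\ge1$, Doob's inequality for $e^{\pm\lambda W_{t\wedge\tau_1}}$ with $\lambda=\sqrt j/\nu^2$ gives

$$\mathbb P\Big(\sup_{t\le\tau_1}|W_t|>\sqrt j\Big)\le2e^{-j/(2\nu^2)}.$$

If this supremum is at most $\sqrt j$ and $\tau_1>j^2$, then the $j$ independent increments $W_{ij}-W_{(i-1)j}$, $1\le i\le j$, all have absolute value at most $2\sqrt j$. Each does so with probability $2\Phi(2)-1<0.96$. Hence

$$\mathbb P(\tau_1>j^2)\le2e^{-j/(2\nu^2)}+0.96^{\,j}.$$

Taking $j=\lfloor\sqrt u\rfloor$ gives the claim for $u\ge1$, and it is trivial for $u<1$. ∎

**Lemma 3 (averages).** *Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with $\mathbb P(|\xi|>u)\le Ae^{-a\sqrt u}$ for all $u\ge0$, where $A,a>0$. There is $D=D(A,a)$ such that, for all $n\ge1$ and $x\ge1$,*

$$\mathbb P\bigg(\Big|\frac1n\sum_{i\le n}\xi_i-\mathbb E\xi\Big|>D\Big(\sqrt{\frac xn}+\frac{x^2}n\Big)\bigg)\le Dne^{-x}.$$

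*Proof.* After centering and multiplying by $a^2/4$, we may assume that $\mathbb E\xi=0$ and $\mathbb E[(1+\xi^2)e^{\sqrt{|\xi|}}]\le L$, where $L=L(A,a)$.

Put $\xi'=\min(\xi,x^2)$ and $\lambda=\min(\sqrt{x/n},\,1/x)$. Then $\mathbb E\xi'\le0$, $|\xi'|\le|\xi|$ and $\lambda\xi'\le\sqrt{|\xi|}$. The inequality $e^y\le1+y+y^2e^{\max(y,0)}$ therefore gives $\mathbb Ee^{\lambda\xi'}\le1+L\lambda^2\le e^{L\lambda^2}$. By Markov's inequality,

$$\mathbb P\Big(\sum_{i\le n}\xi_i'>\frac x\lambda+Ln\lambda\Big)\le e^{-x},\qquad\qquad \mathbb P(\exists\, i\le n:\ \xi_i\ne\xi_i')\le nLe^{-x}.$$

Now $x/\lambda+Ln\lambda\le(1+L)\sqrt{nx}+x^2$, which bounds the upper tail. The same argument applies to $-\xi$. ∎

## 4. Proof of Theorem B

Realize $S_n=W_{\tau_n}$ as in Lemma 2. Lemma 3 applies to each of $Y_1$, $Y_1^2$ and $\tau_1$, with a common constant $D$ depending only on $\nu$. For real $n\ge1$ put

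$$x_n=9+r^2+3\log n,\qquad \delta_n=2D\Big(\sqrt{\frac{x_n}n}+\frac{x_n^2}n\Big),\qquad \eta=x_m\delta_m.$$

Since $x_n\ge9$, the ratio $x_n^3/n$ is nonincreasing in $n$. Hence so are $x_n\delta_n$ and $\delta_n$. Also $\eta\le C(\varepsilon+\varepsilon^2)$.

For both boundaries,

$$F(r)\ge\bar\Phi(|r|)\ge\varphi(|r|+1)\ge e^{-r^2-2}.\tag{5}$$

If $\delta_m>\frac12$, then $2\eta>x_m$, so $e^{2\eta}F(r)\ge1$ and there is nothing to prove. Assume $\delta_m\le\frac12$.

**Step 1: the clock and the variance are nearly correct.** Let $G$ be the event that, for every integer $n\ge m$, each of

$$\Big|\frac{S_n}n\Big|,\qquad \Big|\frac1n\sum_{i\le n}Y_i^2-1\Big|,\qquad \Big|\frac{\tau_n}n-1\Big|$$

is at most $\delta_n/2$. By Lemma 3 and (5),

$$\mathbb P(G^c)\le3D\sum_{n\ge m}ne^{-x_n}\le\frac{Ce^{-r^2}}m\le C\varepsilon F(r).\tag{6}$$

On $G$, both $\hat\sigma_n^2$ and $\tau_n/n$ lie in

$$\big[1-\tfrac12\delta_n-\tfrac14\delta_n^2,\ 1+\tfrac12\delta_n\big]\subset[e^{-\delta_n},e^{\delta_n}].$$

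**Step 2: a crossing by $Z$ is a crossing by Brownian motion.** Put $s=me^{-\delta_m}$. This number is deterministic, so $B_t=W_{st}/\sqrt s$ is a standard Brownian motion.

Let $E$ be the event in the theorem. On $E\cap G$, choose $n\ge m$ with $Z_n>b:=b_r(n/m)$, and set $t=\tau_n/s$ and $\theta=\hat\sigma_n\sqrt{n/\tau_n}$. By Step 1,

$$1\le t\le e^{2\delta_m}\frac nm,\qquad e^{-\delta_n}\le\theta\le e^{\delta_n},\qquad \frac{B_t}{\sqrt t}=\frac{S_n}{\sqrt{\tau_n}}=\theta Z_n>\theta b.\tag{7}$$

These relations hold path by path, so the dependence between $B$, $t$ and $G$ plays no role.

*Linear boundary.* By (7),

$$\frac{B_t}t>\theta r\sqrt{\frac n{mt}}\ge r':=e^{-2\delta_m}r.$$

We have $r-r'\le2\delta_mr$, and by (2) the derivative of $-\log\bar\Phi$ is at most $1+r$ on $[r',r]$. So Lemma 1(a) gives

$$\mathbb P(E\cap G)\le2\bar\Phi(r')\le e^{2\delta_mr(1+r)}\,2\bar\Phi(r)\le e^{4\eta}F(r).$$

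*Logarithmic boundary.* By (3), $b^2\le x_n$, and hence also $|b|\le x_n$. Since $|\theta-1|\le2\delta_n$ and $\theta\le2$, the bound on $h'$ in (2) gives

$$|h(\theta b)-h(b)|\le2\delta_n|b|\cdot2(1+2|b|)\le12x_n\delta_n\le12\eta.$$

Now use (7), the identity $h(b)=h(r)+\log(n/m)$, and $\delta_m\le\eta$:

$$h(B_t/\sqrt t)\ge h(r)+\log(n/m)-12\eta\ge h(r)+\log t-14\eta.$$

So Lemma 1(b) gives $\mathbb P(E\cap G)\le e^{7\eta}F(r)$.

In both cases, adding (6) yields

$$\mathbb P(E)\le(e^{7\eta}+C\varepsilon)F(r)\le e^{C(\varepsilon+\varepsilon^2)}F(r).\qquad∎$$

## 5. Proof of Theorem A

**Critical values.** The function $2\bar\Phi$ decreases continuously and strictly from $1$ to $0$ on $(0,\infty)$. By (4), $\Psi$ does the same on $\mathbb R$, and $\Psi(0)=\frac12+\frac1\pi$. This gives existence, uniqueness and the sign of $r$.

We claim that, for both boundaries and $k\ge2$,

$$0<r\le a+d,\qquad\text{where }\ a=\max(c_\alpha,0),\quad d=3\sqrt{\log k}>2.4.\tag{8}$$

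For $y\ge0$, the bounds $\bar\Phi(y)\le\frac12e^{-y^2/2}$ and $\varphi(y)/\Phi(y)\le1$ give $F(y)\le(y+3)\varphi(y)$. By (2), $\varphi(a)\le(1+a)\alpha$. Therefore

$$F(a+d)\le(a+d+3)\varphi(a)e^{-ad-d^2/2}\le\alpha\,(1+a)^2e^{-ad}\,(d+3)e^{-d^2/2}.$$

For $d>2.4$ we have $(1+a)^2\le e^{ad}$ and $d+3\le e^{d^2/3}$. So $F(a+d)\le\alpha e^{-d^2/6}\le\alpha/k$, which proves (8).

**Part (ii).** Since $q/m\le k$, (3) and (8) give

$$b_r(q/m)\le r+\sqrt{\log k}\le a+4\sqrt{\log k}.$$

**Part (i).** Generate in advance an infinite i.i.d. sequence for each arm, independently across arms, and reveal its next term whenever that arm is chosen. This standard device [15, §4.6], also used in [1], leaves the law of the observed data unchanged. Indeed, in both models the next observation, given the past, has the law of the chosen arm.

Let $Z_{g,n}$ be the $t$-statistic of the standardized sequence $(X_{g,i}-\mu_g)/\sigma_g$. Scaling does not change a $t$-statistic, and centering does not change its denominator. So $\mu_g\le0$ implies $\hat Z_g(n)\le Z_{g,n}$.

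Whatever the sampling rule, a rejection therefore forces $Z_{g,n}>b_r(n/m)$ for some $g$ and some $n\ge m$. By Theorem B and a union bound,

$$\mathbb P(\text{reject})\le kF(r)\,e^{C(\varepsilon+\varepsilon^2)}=\alpha\,e^{C(\varepsilon+\varepsilon^2)}.$$

We have $r^2=O(\log(2k))$, by (8) when $k\ge2$ and because $r$ depends only on $\alpha$ when $k=1$. Since $m\ge T/k$, the hypothesis gives $m/\log^3(2k)\to\infty$. Thus

$$\varepsilon^2=O\Big(\frac{\log^3(2k)+\log^3m}m\Big)\longrightarrow0.\qquad∎$$

## 6. Two complements

Neither of the following is used in the proofs above.

**The quantitative bounds of [1].** Let $T\ge2k$ and $T/k\le m\le T$, and put

$$\psi^2=\frac{(r^2\vee1)\log^3(kT)+r^8}{T/k}.$$

The two moderate-deviation propositions in Appendix A.3 of [1] bound the probability of a crossing during $m\le n\le T$ by

$$[1+C(T^{-1}+\psi e^{C\psi})]F(r).$$

In the logarithmic case they assume $r\ge\sqrt{2\log k}$, and their proof absorbs the constant in the exponent into $\psi$.

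To recover this, let $p$ be the infinite-horizon crossing probability. By Theorem B, (5) and $\min(y,z)\le\sqrt{yz}$,

$$\log\frac p{F(r)}\le\min\{C(\varepsilon+\varepsilon^2),\ r^2+2\}\le C\varepsilon\sqrt{1+r^2}\le C\psi.$$

Hence $p\le(1+C\psi e^{C\psi})F(r)$, with no further restriction on $r$.

**The growth condition is optimal for the linear test.** Here we use one outside result. Wang [7] proved that if the $Y_i$ are i.i.d. with mean $0$, variance $1$ and finite fourth moment, and $V_n^2=\sum_{i\le n}Y_i^2$, then

$$\frac{\mathbb P(S_n/V_n\ge y)}{\bar\Phi(y)}=\exp\Big\{-\frac{y^3\,\mathbb EY_1^3}{3\sqrt n}\Big\}\Big[1+O\Big(\frac{1+y}{\sqrt n}\Big)\Big]\qquad\text{for }0\le y=O(n^{1/6}).$$

Give every arm the two-point law with mean $0$, variance $1$ and third moment $-1$. Fix $\kappa>0$. Take $\zeta=1$, $m=\lceil\kappa\log^3k\rceil$ and $T=km$, and draw each arm exactly $m$ times.

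As $k\to\infty$, the linear critical value satisfies $r\sim\sqrt{2\log k}$. Since $S_m/V_m\ge r$ implies $Z_m>r$, Wang's formula gives

$$\liminf_{k\to\infty}\ k\,\mathbb P(Z_m>r)\ge\Lambda:=\frac\alpha2\exp\Big\{\frac{2^{3/2}}{3\sqrt\kappa}\Big\}.$$

The $k$ statistics are independent, so the rejection probability has limit inferior at least $1-e^{-\Lambda}$. This exceeds $\alpha$ when $\kappa$ is small. Thus the hypothesis $T/(k\log^3(2k))\to\infty$ cannot be weakened to that ratio being bounded away from zero.
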